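\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\IR{\mathbb R}\def\IZ{\mathbb Z}\def\IE{\mathbb E}
\def\cE{\mathcal E}\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\ve{\varepsilon}\def\wt{\widetilde}\def\wh{\widehat}
\def\tr{\operatorname{tr}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf INVISCID CONDENSATION FOR GALERKIN-NAVIER-STOKES\\ WITHOUT STIRRING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an increasing sequence of Galerkin spaces on the square torus, spanned by eigenfunctions of the Laplacian and with dense union, along which the stationary Navier-Stokes equation with Brownian forcing condenses completely. The nonlinearity is the true one and there is no stirring. One sequence serves all forcings with finite enstrophy input and polynomially non-degenerate covariance. When first the viscosity and then the truncation are removed, all the injected energy is dissipated in the lowest modes, and the remaining enstrophy is dissipated at infinite frequency. The spaces are specially chosen: truncations to discs and the untruncated equation remain open. We also answer a question of Sznitman and Widmayer. Their effective diffusion is the inviscid limit as soon as the stirring strength is large compared to the viscosity, and this condition is optimal in their class of drifts.
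\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Two-dimensional turbulence is expected to carry energy to large scales and enstrophy to small scales. On a torus, at small viscosity, the energy should then gather in the lowest Fourier modes, see \cite{Kra}, \cite{BS}. For the Navier-Stokes equation with Brownian forcing, in the scaling that keeps the stationary distributions tight as the viscosity vanishes, this condensation is an open problem. We refer to Chapter 5 of \cite{KS} and to \cite{GSV} for what is known about this limit. The problem has remained open for Galerkin truncations as well, although these are known to be chaotic, see \cite{BP}. The difficulty is that an inviscid limit is an invariant measure of the truncated Euler flow, whose ergodic properties are unknown.

\medskip
Sznitman and Widmayer \cite{SW1}, \cite{SW2} prove condensation after adding a random stirring, which makes the fast motion ergodic on the level sets of energy and enstrophy. (A fast random mixing is also assumed in \cite{Hu}.) They ask how much stirring is needed. We give two answers. The main one is that for suitable, arbitrarily fine truncations of the Navier-Stokes equation no stirring is needed, and the condensation is complete. The second is the sharp amount of stirring that produces their effective diffusion for every drift in their class.

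\medskip
Here are the precise statements. Let $\mathcal H$ be the space of real, mean-zero, square integrable functions on $(\IR/2\pi\IZ)^2$, and $\Lambda=-\Delta$. A {\it Galerkin space} is a finite-dimensional subspace $\cE$ of $\mathcal H$ spanned by eigenfunctions of $\Lambda$. With $\Pi$ the orthogonal projection on $\cE$, the truncated vorticity equation at viscosity $\ve$ reads, on the viscous time scale,
\begin{equation}\label{0.1}
d\omega=\Big(-\Lambda\omega+\frac1\ve\,b(\omega)\Big)dt+\Pi\,dW,\qquad b(\omega)=\Pi\{\Lambda^{-1}\omega,\omega\},
\end{equation}
where $\{f,h\}=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h$. This corresponds to (0.4) of \cite{SW1} with the Navier-Stokes drift and stirring strength $\kappa=0$. The Wiener process $W$ has a covariance $Q$ that depends neither on $\cE$ nor on $\ve$. We call $Q$ {\it admissible} if, for some integer $s\ge2$,
\begin{equation}\label{0.2}
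\tr Q\le s\quad\mbox{and}\quad Q\ge s^{-1}\Lambda^{-s}.
\end{equation}
Any trace class covariance becomes admissible after an arbitrarily small perturbation. We write
\[
U=|\omega|^2,\qquad V=\langle\omega,\Lambda^{-1}\omega\rangle,\qquad B_0=\tr(\Lambda^{-1}Q),\qquad B_1=\tr Q,
\]
so that $U\ge V$ are twice the enstrophy and twice the energy. In the stationary state, the balance laws and the Cauchy-Schwarz inequality give $\IE[V]/\IE[U]\ge B_0/B_1$, up to truncation errors. This bound does not involve $\ve$, and it is small when the forcing acts at high frequency.

\medskip
We show in Theorem \ref{theo5.2} that there are Galerkin spaces $\cE_1\subseteq\cE_2\subseteq\dots$, with $\cE_n$ containing all Fourier modes $|k|\le n$, such that, with $\IE^{n,\ve}$ the stationary expectation for (\ref{0.1}) on $\cE_n$,
\begin{equation}\label{0.3}
\lim_{n\to\infty}\,\liminf_{\ve\to0}\ \frac{\IE^{n,\ve}[V]}{\IE^{n,\ve}[U]}=1\qquad\mbox{for every admissible $Q$.}
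\end{equation}
No condition is imposed on $B_1/B_0$, and the lowest modes may receive an arbitrarily small share of the forcing. In this limit the whole energy input $B_0$ is dissipated in the lowest modes, and the enstrophy input $B_1-B_0$ is dissipated beyond every fixed frequency. When the forcing is isotropic on the lowest modes, we also identify the limit law and the limit variance of the enstrophy, see Corollary \ref{cor5.3}. To our knowledge, this is the first proof of inviscid condensation for a Galerkin-Navier-Stokes equation without regularization.

\medskip
The scope of (\ref{0.3}) should be kept in mind. Besides all modes up to some frequency $K$, the space $\cE_n$ contains a sparse family of eigenfunctions of much higher frequency, each made of at most four plane waves. These drive the transfer. The result says nothing about the truncation to a disc, or about the opposite order of limits.

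\medskip
In Theorem \ref{theo6.1} we turn to the stirred model of \cite{SW1}, \cite{SW2}, with stirring strength $\kappa_\ve$. There, convergence to the effective diffusion is proved for fixed $\kappa$, and hence for some non-explicit $\kappa_\ve\to0$. We show that
\begin{equation}\label{0.4}
\mbox{the convergence holds for all drifts if and only if }\ \kappa_\ve/\ve\to\infty .
\end{equation}

\medskip
The proof of (\ref{0.3}) uses no ergodicity, and nothing about the long-time Euler dynamics of the modes $|k|\le K$. We add to them one mode with an almost conserved amplitude, and many small groups of modes of frequency about $R\gg K$, which we call {\it cells}. A cell is coupled to one wave vector $k$, with amplitude $y$, and to the lowest wave vector $(1,0)$, with amplitude $a$. It moves energy from $y$ to $a$ and keeps the enstrophy thus released, so that one of its normal modes grows at a rate proportional to $R^{-2}|a|^2|y|^6$. Recurrence forbids a positive mean growth rate, while viscosity keeps the cells at size $1/R$, too small to saturate the growth. Hence $ay$ is small.

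The delicate point is to exclude that $a$ is the small factor, that is, condensation on a higher eigenspace. An entropy bound only prevents $|a|\ll1/R$, and $1/R$ is exactly the size at which the feedback of the cells matters. We show that this feedback has a favorable sign at $a=0$, and that its unfavorable part is diluted when many cells are used.

\medskip
Several ingredients have precedents. The Fisher information bound is that of \cite{BBP}. Instabilities are used to send energy to damped modes in \cite{BL}, \cite{BBCL}, and the logarithm of a transverse coordinate serves as a test function in \cite{CH}. Lemma \ref{lem4.1} is a nonlinear version of the superadiabatic expansion, see \cite{Nen}. The cells are modeled on the maser of \cite{SS}. Circuits of quadratic interactions appear in \cite{Tao}, where the nonlinearity is modified. Section 6 uses the resolvent method of \cite{KV}.

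\medskip
The article is organized as follows. Section 1 collects estimates that are uniform in $\ve$. Section 2 introduces the Galerkin spaces. Section 3 determines the signs of the growth rate and of the feedback. Section 4 turns them into a balance law for invariant measures. Section 5 proves (\ref{0.3}), and Section 6 proves (\ref{0.4}). Appendix A contains the arithmetic construction of the eigenfunctions.

\section{The set-up}

In this section we fix notation and isolate the properties of inviscid limits that will be used.

\medskip
The torus carries the normalized Lebesgue measure, $e_p$ is the plane wave with wave vector $p\in\IZ^2$, and $\wh f(p)=\int f\,\bar e_p$. The form $\int\{f_1,f_2\}f_3$ is antisymmetric in its three arguments, and
\begin{equation}\label{1.1}
\{e_q,e_p\}=-(q\times p)\,e_{p+q}.
\end{equation}
In this section $\Lambda$ and $Q$ also denote their compressions to a Galerkin space $\cE$. By antisymmetry, the vector field $B=b\cdot\nabla$ is divergence free and $BU=BV=0$. We consider the generator
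\begin{equation}\label{1.2}
\mathcal L=\wt L+\frac1\ve B+\frac\vartheta2\sum_iZ_i^2,\qquad \wt L=\frac12\operatorname{div}(Q\nabla)-\Lambda\omega\cdot\nabla ,
\end{equation}
where $\vartheta\ge0$ and the $Z_i$ are polynomial, divergence free vector fields with $Z_iU=Z_iV=0$. Equation (\ref{0.1}) is the case $\vartheta=0$, and $\vartheta>0$ only occurs in Section 6. As $\mathcal L$ is elliptic and $U$ is a Lyapunov function, there is a unique stationary distribution, with a smooth positive density $\rho_\ve$.

\begin{lemma}\label{lem1.1}
In the stationary state, for all integers $p\ge1$,
\begin{align}
&2\IE[U]=\tr(\Lambda^{-1}Q),\quad 2\IE\langle\omega,\Lambda\omega\rangle=\tr Q,\quad \IE[U^p]\le p!\,(\tr Q)^p,\label{1.3}\\
&\int\Big(\langle Q\nabla\rho_\ve,\nabla\rho_\ve\rangle+\vartheta\sum_i(Z_i\rho_\ve)^2\Big)\frac{d\omega}{\rho_\ve}\le2\tr\Lambda.\label{1.4}
\end{align}
\end{lemma}

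\begin{proof}
Ito's formula for $V$ and $U^p$ gives (\ref{1.3}). For (\ref{1.4}), let $\beta(t)=\log(nt)$ on $[1/n,n]$, extended by constants to a continuous function on $\IR_+$. Multiply $\mathcal L^*\rho_\ve=0$ by $\beta(\rho_\ve)\chi(U/r)$, with $\chi$ a cutoff equal to $1$ near $0$, and integrate by parts. The term with $B$ vanishes. The terms with derivatives of the cutoff tend to $0$ as $r\to\infty$, by dominated convergence. We obtain
\[
\int\beta'(\rho_\ve)\Big(\langle Q\nabla\rho_\ve,\nabla\rho_\ve\rangle+\vartheta\sum_i(Z_i\rho_\ve)^2\Big)d\omega=2\tr\Lambda\int G(\rho_\ve)\,d\omega,
\]
where $G(t)=\int_0^t\tau\beta'(\tau)d\tau\le t$. Now let $n\to\infty$.
\end{proof}

We call a probability $\pi$ on $\cE$ {\it $s$-regular} if it is invariant under the flow of $b$, has a density $\rho\in W^{1,1}$, and
\begin{equation}\label{1.5}
\int\langle\omega,\Lambda\omega\rangle\,d\pi\le s,\qquad \int|\partial_f\rho|\,d\omega\le(2s\lambda^s\tr\Lambda)^{1/2}
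\end{equation}
for each unit eigenfunction $f\in\cE$ with eigenvalue $\lambda$. Since $b$ is even, the image of such a measure under $\omega\mapsto-\omega$ is again $s$-regular.

\begin{lemma}\label{lem1.2}
Under {\rm(\ref{0.2})}, every limit point as $\ve\to0$ of the stationary distributions of {\rm(\ref{0.1})} is $s$-regular.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1.1}, the measures are tight and $\sqrt{\rho_\ve}$ is bounded in $H^1$. So (\ref{1.4}) passes to a limit point $\pi$, and (\ref{1.5}) follows from the Cauchy-Schwarz inequality and $Q^{-1}\le s\Lambda^s$. Multiplying $\int\mathcal Lh\,\rho_\ve=0$ by $\ve$ gives $\int Bh\,d\pi=0$ for all $h\in C_c^\infty$. This is invariance, since the flow of $b$ preserves $C_c^\infty$.
\end{proof}

We use the second bound of (\ref{1.5}) in the following way. Suppose that every line parallel to $f$ meets a set $\cC$ in an interval, on which a real function $h$ satisfies $\partial_fh\ge\frac12$. On almost every such line, $\sup\rho\le\frac12\int|\partial_f\rho|$. Therefore
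\begin{equation}\label{1.6}
\int_{\cC}\frac{\iota^2}{h^2+\iota^2}\,d\pi\le4\iota\int|\partial_f\rho|\,d\omega\qquad\mbox{for all }\iota>0.
\end{equation}

\section{The Galerkin spaces}

In this section we describe the spaces, write the Euler vector field on them, and exhibit a third conserved quantity.

\medskip
Fix an integer $K\ge2$ and let $l=(1,0)$. A cell is a graph on the eleven vertices $0,1,\dots,5,1^*,\dots,5^*$. It consists of the path $0,1,2$, the square $2,3,5,4$, the pendant edges $vv^*$, and a loop at $0$. To it we attach numbers $t_0\in[6,6.1]$ and $t_v\in[v,v+0.1]$, $1\le v\le5$, and the matrices (with $|v\rangle\langle u|$ the matrix units)
\begin{align*}
\mathsf C&=t_0|0\rangle\langle0|+\sum_{v=1}^5t_v\big(|v\rangle\langle v^*|+|v^*\rangle\langle v|\big),\\
\mathsf N&=|1\rangle\langle0|+|1\rangle\langle2|+|3\rangle\langle2|+|4\rangle\langle2|,\qquad
\mathsf F=|5\rangle\langle3|+i\,|5\rangle\langle4|,
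\end{align*}
\begin{equation}\label{2.1}
\mathsf H(\theta,Y,A)=\theta\,\mathsf C+Y\mathsf N+\bar Y\mathsf N^*+A\mathsf F+\bar A\mathsf F^*.
\end{equation}
The factor $i$ in $\mathsf F$ will orient a current around the square. We take $M$ cells for each $k\in\IZ^2$ with $1<|k|\le K$. Cells are indexed by $g$, and $k_g$ is the wave vector of cell $g$. We choose the $t_v^g$, over all $g$ and $v$, linearly independent over $\mathbb Q$.

Given an integer $j\ge3K$, set $m=(0,2j)$ and $\varphi=\sqrt2\Re e_m$. Let $\cE_0$ be spanned by $\varphi$ and the real Fourier modes with $0<|k|\le K$. The next proposition is proved in Appendix A.

\begin{proposition}\label{prop2.1}
There are $j\ge3K$ and $c_0,c_1>0$, depending only on $K$, with the following property. Given $M$, the $t^g_v$ and $\delta\in(0,1]$, for every large multiple $R$ of $j$ there are complex eigenfunctions $\Phi^g_v$ of $\Lambda$, one for each vertex of each cell, such that, with $\Omega=c_0R$:

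\smallskip\noindent
{\rm(i)} The $\Phi_v^g$ and their conjugates are orthonormal. Their eigenvalues $1/D^g_v$ lie in $[R^2/2,2R^2]$, and $d^g_v=\Omega^3(D_v^g-D_0^g)$ satisfies $|d^g_v|\le1/c_1$ and $d_4^g-d_3^g\ge c_1$.

\smallskip\noindent
{\rm(ii)} For $f\in\cE_0$,
\[
i\int\{f,\Phi^g_u\}\bar\Phi^g_v=\Omega\,T^g(f)_{vu},\quad\mbox{where }T^g(f)=\mathsf H^g\big(\langle f,\varphi\rangle,\delta\wh f(k_g),\delta\wh f(l)\big).
\]
{\rm(iii)} Up to permutations, these are the only non-zero integrals $\int\{f_1,f_2\}f_3$ in which each $f_i$ is in $\cE_0$, a $\Phi^g_v$ or a $\bar\Phi^g_v$, and not all three are in $\cE_0$.
\end{proposition}

Our Galerkin space $\cE$ consists of the functions
\[
\omega=x+\sqrt2\Re\sum_{g,v}z^g_v\Phi^g_v,\qquad x\in\cE_0,\quad z^g\in\mathbb C^{11},
\]
so that $U=|x|^2+|z|^2$. We write $\theta=\langle x,\varphi\rangle$ and $a=\wh x(l)$. When a cell is fixed, we drop $g$ from its data, write $y=\wh x(k)$, view $D$ and $d$ as diagonal matrices, and set $\tau_p=|p|^{-2}-D_0$ and
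\begin{equation}\label{2.2}
H(x)=\mathsf H(\tau_m\theta,\tau_k\delta y,\tau_l\delta a),\qquad \mathsf K(f)=\frac1{2i}[T(f),d].
\end{equation}
Both matrices are Hermitian.

Let $f$ run over the real Fourier basis of $\cE_0$, with eigenvalues $\lambda_f$. By (ii) and (iii), the equation $\dot\omega=b(\omega)$ becomes
\begin{equation}\label{2.3}
\begin{split}
\dot z^g&=-i\Omega\sum_f\langle x,f\rangle\,T^g(f)\,(\lambda_f^{-1}-D^g)\,z^g,\\
\langle\dot x,f\rangle&=\langle b_0(x),f\rangle+\Omega\sum_g\Im\big((z^g)^*T^g(f)D^gz^g\big),
\end{split}
\end{equation}
where $b_0$ is the drift of $\cE_0$. Inserting $D=D_0+\Omega^{-3}d$, we find
\begin{equation}\label{2.4}
B=\Omega X_0+X_1+\Omega^{-2}X_2,
\end{equation}
with the vector fields
\begin{align*}
X_0:&\quad\dot z^g=-iH^g(x)z^g,\qquad\qquad X_1:\quad\dot x=b_0(x),\\
X_2:&\quad\dot z^g=iT^g(x)d^gz^g,\qquad\langle\dot x,f\rangle=\sum_g(z^g)^*\mathsf K^g(f)z^g .
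\end{align*}

\medskip\noindent
{\bf Convention on constants.} Up to the end of Section 5, $s$, $K$ and three positive numbers $\eta,L,r$ are fixed. The positive constants $c,C$ depend only on them. The constants in $O(\cdot)$ may also depend on $M$, the $t_v^g$ and $\delta$, but not on $R$ or on the measure. We take $R$ large after all other choices. For an $s$-regular $\pi$ we then have
\begin{equation}\label{2.5}
\int|z|^2d\pi\le CR^{-2},\qquad\tr(\Pi\Lambda)\le CMR^2 .
\end{equation}

\begin{lemma}\label{lem2.2}
There is a quadratic form $\Theta=\theta^2+O(R^{-3}|z|^2)$ with $B\Theta=0$. Under {\rm(\ref{0.2})}, every limit point $\pi$ as in Lemma \ref{lem1.2} satisfies $\pi(|\Theta|\le r)\le C(s,K)\,r^{1/4}$ for large $R$.
\end{lemma}

\begin{proof}
Since $|m|>2K$, we have $\langle b_0(x),\varphi\rangle=0$. So (\ref{2.3}) gives
\begin{align*}
B\theta&=\Omega\sum_{g}\sum_{v=1}^5t^g_v(D^g_v-D^g_{v^*})\Im(\bar z^g_{v^*}z^g_v),\\
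B|z^g_{v^*}|^2&=2\Omega\,\theta\,t^g_v(|m|^{-2}-D^g_v)\Im(\bar z^g_{v^*}z^g_v).
\end{align*}
Hence $\Theta=\theta^2-\sum_{g,v}(D^g_v-D^g_{v^*})(|m|^{-2}-D^g_v)^{-1}|z^g_{v^*}|^2$ is conserved.

Let $q=\langle Q\varphi,\varphi\rangle\ge s^{-1}|m|^{-2s}$ and $F'(t)=(t^2+r^2)^{-1/8}$. We have $\int\wt L[F(\Theta)]\,d\pi=0$, as this holds for each $\ve>0$ and the moments converge. Computing $\wt L[F(\Theta)]$ and using (\ref{1.3}), we get
\[
\int\big[(q-2|m|^2\Theta)F'(\Theta)+2q\,\Theta F''(\Theta)\big]d\pi=O(R^{-3}).
\]
Now $|tF''|\le F'/4$ and $|t|F'\le|t|^{3/4}$, so $\int F'(\Theta)d\pi\le C(s,K)$. The claim follows because $F'\ge\frac12r^{-1/4}$ on $[-r,r]$.
\end{proof}

The main task is to show that regular measures give little mass to
\begin{equation}\label{2.6}
S=\{U\le L,\ \ \Theta\ge r,\ \ \theta>0,\ \ U-V-\Theta\ge\eta\}.
\end{equation}
On $S$ one has $\theta^2\ge r/2$. So $S$ is compact and invariant under the flow of $b$, and on $S$ the variable $x$ lies in $\cO=\{|x|^2<2L,\ \theta>\sqrt r/2\}$. In particular, for $\pi$ invariant and $h$ smooth near $S$,
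\begin{equation}\label{2.7}
\int_SBh\,d\pi=0 .
\end{equation}

\section{Some properties of the top eigenvector}

In this section we fix a cell and estimate the coefficients that will govern the growth of its top normal mode.

\medskip
For $\delta=0$, the eigenvalues of $H(x)$ are $\tau_m\theta t_0$ and $\pm\tau_m\theta t_v$. So for $\delta\le c$ and $x\in\cO$, the matrix $H(x)$ has eigenvalues $\mu_0>\dots>\mu_{10}$ with gaps at least $c$, and smooth orthonormal eigenvectors $\phi^0,\dots,\phi^{10}$. We write $\phi=\phi^0$, with components $\phi_v$, and normalize it so that $\phi_0\ge3/4$. Define
\begin{equation}\label{3.1}
\begin{split}
\gamma_0&=(\tau_k^{-1}-\tau_l^{-1})(d_3-d_4)\Im(\bar\phi_5H_{53}\phi_3),\\
\gamma_i&=\Re\sum_f\big((\partial_f\phi)^*\phi^i\big)\big((\phi^i)^*\mathsf K(f)\phi\big),\qquad1\le i\le10 .
\end{split}
\end{equation}
As we will see, $\gamma_0$ is the linear growth rate, and $\gamma_i$ is the feedback of the $i$-th normal mode.

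\begin{proposition}\label{prop3.1}
For $\delta\le c$, $x\in\cO$ and $1\le i\le10$,
\begin{equation}\label{3.2}
\gamma_0\ge c\,\delta^8|a|^2|y|^6,\qquad\gamma_i\ge-C\delta^8|a|^2|y|^4 .
\end{equation}
\end{proposition}

\begin{proof}
Write $H=\mathsf H(\theta',Y,A)$, as in (\ref{2.2}). The parameters $\theta'$, $t$, $d$ stay in a compact set that does not depend on $M$ or $R$. For a matrix $\mathsf Z$, put
\[
\cC_i(\mathsf Z)=\frac{\Im\big(\phi^*\mathsf Z^*P_i[\mathsf Z,d]\phi\big)}{2(\mu_0-\mu_i)},\qquad P_i=\phi^i(\phi^i)^* .
\]
First order perturbation theory gives $(\phi^i)^*\partial_f\phi=(\phi^i)^*(\partial_fH)\phi/(\mu_0-\mu_i)$. Summing over $\varphi$ and the sine and cosine modes of $k$ and $l$, we find
\begin{equation}\label{3.3}
\gamma_i=\tau_m\cC_i(\mathsf C)+\delta^2\tau_k\big(\cC_i(\mathsf N)+\cC_i(\mathsf N^*)\big)+\delta^2\tau_l\big(\cC_i(\mathsf F)+\cC_i(\mathsf F^*)\big).
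\end{equation}

We first prove a divisibility property. Replace the entries $H_{10}$, $H_{12}$, $H_{32}$, $H_{42}$, $H_{53}$, $H_{54}$ by independent small complex numbers $h_1,\dots,h_6$, keeping $H$ Hermitian. Let $\Psi(h)$ be either $\Im(\bar\phi_5h_5\phi_3)$ or $\cC_i(\mathsf Z)$. Here $\mathsf Z$ is $\mathsf C$, or the matrix retaining only the entries $h_1,\dots,h_4$, or the one retaining only $h_5,h_6$, or an adjoint of these.

The function $\Psi$ is real analytic, jointly with the parameters, and $\Psi(\bar h)=-\Psi(h)$. It is unchanged when $H$ is conjugated by a diagonal unitary matrix with equal entries at $v$ and $v^*$. If one of the $h_p$ vanishes, the connected component of the vertex $0$ is a tree, apart from the loop. As $\phi$ is supported there, $\Psi$ only depends on the entries in this tree. These can be made real by a conjugation, so $\Psi=0$.

Now take $h=(\xi_1,\dots,\xi_5,i\xi_6)$ with real $\xi_p$. Conjugation by signs shows that $\Psi$ is even in $\xi_1$, in $\xi_2$, and in the pair $(\xi_5,\xi_6)$. Since it vanishes on each hyperplane $\xi_p=0$, it is divisible by $\xi_1^2\xi_2^2\xi_3\xi_4\xi_5\xi_6$. The actual entries $(Y,Y,Y,Y,A,iA)$ are conjugate to those with $|Y|,|A|$ in place of $Y,A$. Hence, for them,
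\begin{equation}\label{3.4}
\Psi=|Y|^6|A|^2\,\Psi_1(|Y|,|A|),\quad\mbox{with $\Psi_1$ analytic and even in $|A|$.}
\end{equation}
Since $\cC_i(Y\mathsf Z)=|Y|^2\cC_i(\mathsf Z)$, this yields
\begin{equation}\label{3.5}
\begin{split}
&|\cC_i(\mathsf C)|\le C|Y|^6|A|^2,\qquad|\cC_i(\mathsf N)|+|\cC_i(\mathsf N^*)|\le C|Y|^4|A|^2,\\
&\big|\cC_i(\mathsf Z)-\cC_i(\mathsf Z)|_{A=0}\big|\le C|Y|^6|A|^2\quad\mbox{for }\mathsf Z=\mathsf F,\mathsf F^*.
\end{split}
\end{equation}

It remains to compute two signs. Eliminating $\phi_{v^*}$ from $H\phi=\mu_0\phi$ gives, for $1\le v\le5$,
\begin{equation}\label{3.6}
\phi_v=\beta_v\sum_{u=0}^5H_{vu}\phi_u,\qquad\beta_v=\frac{\mu_0}{\mu_0^2-(\theta't_v)^2}\in[c,C].
\end{equation}
In particular $\phi_5=\beta_5A(\phi_3+i\phi_4)$, so that
\[
\Im(\bar\phi_5A\phi_3)=-\beta_5|A|^2\Re(\bar\phi_3\phi_4).
\]
At $A=0$, (\ref{3.6}) gives $\bar\phi_3\phi_4=\beta_3\beta_4|Y|^2|\phi_2|^2\ge0$, and $\phi_2\sim\beta_1\beta_2|Y|^2$ as $Y\to0$. Thus, for this choice of $\Psi$, we have $\Psi_1(0,0)=-\beta_1^2\beta_2^2\beta_3\beta_4\beta_5\le-c$. As $\tau_k^{-1}-\tau_l^{-1}\ge c$ and $d_4-d_3\ge c$, the first inequality of (\ref{3.2}) follows.

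At $A=0$ we have $\phi_5=0$, hence $\cC_i(\mathsf F^*)=0$, and
\[
\phi^*\mathsf F^*P_i[\mathsf F,d]\phi=(P_i)_{55}\,(\bar\phi_3-i\bar\phi_4)\big((d_3-d_5)\phi_3+i(d_4-d_5)\phi_4\big).
\]
Its imaginary part is $(P_i)_{55}(d_4-d_3)\Re(\bar\phi_3\phi_4)\ge0$. Since $\mu_0>\mu_i$, we get $\cC_i(\mathsf F)|_{A=0}\ge0$. With (\ref{3.3}) and (\ref{3.5}), this proves the second inequality.
\end{proof}

\section{An almost invariant amplitude}

In this section we correct the top normal mode of a cell, so that it evolves multiplicatively up to a very small error. We then derive a balance law for regular measures.

\medskip
We use the coordinates $u^g_i=(\phi^{g,i})^*z^g$, and fix one cell, whose index we drop from $u_i$, $\phi$, $\mu_i$. A {\it polynomial} means a polynomial in $z,\bar z$ with coefficients smooth in $x\in\overline\cO$. Bounds on polynomials are meant for their coefficients in $C^1$. Set $\nu=s+11$.

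\begin{lemma}\label{lem4.1}
If $\delta$ is small enough, depending on $M$ and the $t^g_v$ but not on $R$, there are polynomials $w$ and $\Gamma$, of degree bounded in terms of $\nu$, with
\begin{equation}\label{4.1}
Bw=\Gamma w+O(R^{-\nu}),\qquad w=u_0+O(R^{-1}),\qquad\Gamma=-i\Omega\mu_0+O(1).
\end{equation}
The polynomial $w$ is odd, with linear part $\psi(x)^*z^g$. Further, on $S$,
\begin{equation}\label{4.2}
\Re\Gamma=\Re\Gamma^\circ(x)+\Omega^{-2}\Big(\sum_{i=1}^{10}\gamma_i|u_i|^2+X_0G\Big)+O(R^{-3}|z|^2),
\end{equation}
where $\Gamma^\circ=\Gamma|_{z=0}$, and $G=O(1)$ is a homogeneous quadratic polynomial.
\end{lemma}

\begin{proof}
We look for $w=\sum_{p=0}^\nu\Omega^{-p}w_p$ and $\Gamma=-i\Omega\mu_0+\sum_{p=0}^{\nu-1}\Omega^{-p}\Gamma_p$, with $w_0=u_0$ and $w_p=0$ for $p<0$. By (\ref{2.4}), we need, for $0\le p<\nu$,
\begin{equation}\label{4.3}
(X_0+i\mu_0)w_{p+1}=\Gamma_pu_0-F_p,\qquad F_p=X_1w_p+X_2w_{p-2}-\sum_{q<p}\Gamma_qw_{p-q}.
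\end{equation}
Let $\Gamma_pu_0$ be the sum of the monomials of $F_p$, in the variables $u,\bar u$, that are divisible by $u_0$.

The operator $X_0+i\mu_0$ multiplies each of the other monomials by $-i$ times an integer combination of the $\mu^{g'}_i$. In this combination $\mu_0$ has a coefficient at most $-1$, and all coefficients are bounded in terms of $\nu$. Up to an error $C(\delta+R^{-2})$, the combination is $|m|^{-2}\theta$ times an integer combination of the $t^{g'}_v$ in which the coefficient of $t_0^g$ is not zero. By rational independence, it is bounded away from $0$ on $\overline\cO$ when $\delta$ is small and $R$ is large. So (\ref{4.3}) can be solved recursively, with all derivatives of the coefficients bounded uniformly in $R$. This proves (\ref{4.1}).

The three vector fields commute with the phase rotation of each $z^{g'}$. Hence all $w_p$ transform as $u_0$, and all $\Gamma_p$ are invariant. Moreover $w_0,w_1,w_2$ are linear, so $\Gamma_0,\Gamma_1$ do not depend on $z$. The only nonlinear part of $F_2$ is
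\[
\sum_f\big((\partial_f\phi)^*z^g\big)\sum_{g'}(z^{g'})^*\mathsf K^{g'}(f)z^{g'} .
\]
The quadratic part of $\Gamma_2$ is therefore a combination of the $u^{g'}_i\bar u^{g'}_{i'}$. The terms with $i\ne i'$ lie in the range of $X_0$, and they give $X_0G$. The coefficient of $|u_i^{g'}|^2$ has a contribution in which $u_0$ is taken from the first factor. It is purely imaginary, because $(\partial_f\phi)^*\phi$ is, and $\mathsf K^{g'}(f)$ is Hermitian. There is a second contribution only when $g'=g$ and $i\ge1$, and its real part is $\gamma_i$. This proves (\ref{4.2}).
\end{proof}

\begin{proposition}\label{prop4.2}
Let $\delta$ be as in Lemma \ref{lem4.1}, let $\pi$ be $s$-regular, and set $\sigma^2=\int_S|a|^2d\pi$. Then, for each cell,
\begin{equation}\label{4.4}
\int_S\Big(\gamma_0+\sum_{i=1}^{10}\gamma_i|u_i|^2\Big)d\pi=O(R^{-1/2})\,(\sigma^2+R^{-2}).
\end{equation}
\end{proposition}

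\begin{proof}
We first show that the mean growth rate of $w$ is negligible. With $\iota=R^{-s-6}$, (\ref{4.1}) gives on $S$
\[
\frac12B\log(|w|^2+\iota^2)=\Big(1-\frac{\iota^2}{|w|^2+\iota^2}\Big)\Re\Gamma+O(R^{-5}),\qquad\Re\Gamma=O(1).
\]
Apply (\ref{1.6}) to $h=\Re w$, in the direction of $\Re z_0^g$, on $\{x\in\cO,\ |z|^2\le L\}$. With (\ref{1.5}) and (\ref{2.5}), it shows that $\int_S\iota^2(|w|^2+\iota^2)^{-1}d\pi=O(\iota R^{s+1})=O(R^{-5})$. So (\ref{2.7}) yields $\int_S\Re\Gamma\,d\pi=O(R^{-5})$.

Also $\Omega X_0G=BG+O(|z|^2)$, whence $\int_SX_0G\,d\pi=O(R^{-3})$. By (\ref{4.2}) and (\ref{2.5}),
\begin{equation}\label{4.5}
\Omega^2\int_S\Re\Gamma^\circ d\pi+\int_S\sum_{i=1}^{10}\gamma_i|u_i|^2d\pi=O(R^{-3}).
\end{equation}

We now evaluate the first term. For a function $h$ of $x$ alone, (\ref{2.4}), (\ref{2.5}) and (\ref{2.7}) give
\begin{equation}\label{4.6}
\int_SX_1h\,d\pi=O(R^{-4})\,\|h\|_{C^1}.
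\end{equation}
Put $\chi=\psi/|\psi|$ and $\Gamma'=\Gamma^\circ-X_1\log|\psi|$. Then $\chi-\phi$ and $\log|\psi|$ are $O(R^{-1})$ in $C^1$. The adjoint of the linear part of (\ref{4.1}) is
\begin{equation}\label{4.7}
X_1\chi+i\Omega H\chi-i\Omega^{-2}d\,T\chi=\overline{\Gamma'}\chi+O(R^{-\nu}),\qquad T=T(x).
\end{equation}
Multiplying by $\chi^*$ and taking real parts, we find
\[
\Re\Gamma'=\Omega^{-2}\Im(\chi^*d\,T\chi)+O(R^{-\nu}).
\]
Introduce the mean currents $I_{uv}=\int_S\Im(\bar\chi_vH_{vu}\chi_u)d\pi=-I_{vu}$. On an edge $uv$ one has $H_{vu}=\tau_{uv}T_{vu}$, where $\tau_{uv}$ is $\tau_k$, $\tau_l$ or $\tau_m$. With (\ref{4.6}) we obtain
\[
\Omega^2\int_S\Re\Gamma^\circ d\pi=\sum_{{\rm edges}\ uv}\tau_{uv}^{-1}(d_v-d_u)I_{uv}+O(R^{-3}).
\]
Next, multiply the $v$-th component of (\ref{4.7}) by $\bar\chi_v$, take real parts and use (\ref{4.6}). This gives the conservation law $\sum_uI_{uv}=O(R^{-3})$ at each vertex. Hence, up to $O(R^{-3})$, the currents vanish off the square, and $I_{23},I_{35},I_{54},I_{42}$ are equal. Therefore
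\begin{equation}\label{4.8}
\Omega^2\int_S\Re\Gamma^\circ d\pi=(\tau_k^{-1}-\tau_l^{-1})(d_3-d_4)\,I_{35}+O(R^{-3}).
\end{equation}

It remains to replace $\chi$ by $\phi$ in $I_{35}$. By (\ref{4.7}),
\[
(H-\mu_0)(\chi-\phi)=i\Omega^{-1}X_1\chi+O(R^{-1})\chi+O(R^{-3}),
\]
where the factor $O(R^{-1})$ is a scalar. Consider the rows $5$ and $5^*$. The corresponding diagonal block of $H-\mu_0$ has a bounded inverse, and the other entries of these rows are $O(|a|)$. By (\ref{3.6}), $\phi_5$ and $\phi_{5^*}$ are $a$ times smooth functions. So the components $5$ and $5^*$ of $\chi$ and $X_1\chi$ are $O(|a|+|X_1a|+R^{-1})$. It follows that
\[
\chi_5-\phi_5=O\big(R^{-1}(|a|+|X_1a|)+R^{-2}\big),
\]
and then that
\[
\bar\chi_5H_{53}\chi_3-\bar\phi_5H_{53}\phi_3=O\big(R^{-1}|a|(|a|+|X_1a|)+R^{-2}|a|\big).
\]
By (\ref{4.6}) with $h=\bar aX_1a$, we have $\int_S|X_1a|^2d\pi=O(\sigma+R^{-4})$. The integral over $S$ of the last error is thus $O(R^{-1}\sigma^{3/2}+R^{-2}\sigma)$. By Young's inequality this is $O(R^{-1/2})(\sigma^2+R^{-2})$. Together with (\ref{4.5}), (\ref{4.8}) and (\ref{3.1}), this proves (\ref{4.4}).
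\end{proof}

\section{Condensation}

We now combine the balance law with the signs of Section 3, and prove the main theorem.

\begin{proposition}\label{prop5.1}
Given $M$, for small $\delta$ and then large $R$, every $s$-regular measure $\pi$ satisfies $\pi(S)\le CM^{-1/2}$.
\end{proposition}

\begin{proof}
Fix $k$. Sum (\ref{4.4}) over the $M$ cells attached to $k$, insert (\ref{3.2}), and divide by $\delta^8$. We get
\[
\int_S|a|^2\big(cM|y|^6-C|y|^4|z|^2\big)d\pi\le O(R^{-1/2})(\sigma^2+R^{-2}).
\]
By Young's inequality, the term $C|y|^4|z|^2$ is at most $\frac12cM|y|^6$ plus a constant times $M^{-2}|z|^6$. On $S$ we have $|a|^2|z|^6\le L^3|z|^2$. So (\ref{2.5}) yields
\begin{equation}\label{5.1}
\int_S|a|^2|\wh x(k)|^6d\pi\le CM^{-3}R^{-2}+O(R^{-1/2})(\sigma^2+R^{-2}).
\end{equation}
Let $S'=S\cap\{|z|^2\le\eta/4\}$, so that $\pi(S\setminus S')\le CR^{-2}$. On $S$,
\[
\eta\le U-V-\Theta\le\sum_{1<|k|\le K}|\wh x(k)|^2+2|z|^2 .
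\]
Hence $\sum_{1<|k|\le K}|\wh x(k)|^6\ge c$ on $S'$. Summing (\ref{5.1}) over $k$, we find
\[
\int_{S'}|a|^2d\pi\le CM^{-3}R^{-2}+O(R^{-1/2})(\sigma^2+R^{-2}).
\]
As $\sigma^2\le\int_{S'}|a|^2d\pi+CR^{-2}$, this first shows that $\sigma^2\le CR^{-2}$ for large $R$, and then that
\begin{equation}\label{5.2}
\int_{S'}|a|^2d\pi\le CM^{-3}R^{-2}.
\end{equation}
On the other hand, (\ref{1.6}) with $h=\sqrt2\Re a$, together with (\ref{1.5}) and (\ref{2.5}), gives $\pi(|a|\le\iota)\le C\iota\sqrt MR$ for all $\iota>0$. Take $\iota=(MR)^{-1}$. By (\ref{5.2}) and Chebyshev's inequality, $\pi(S')\le CM^{-1/2}+CM^{-1}$. The claim follows.
\end{proof}

\begin{theorem}\label{theo5.2} {\it (Condensation without stirring)}

\smallskip\noindent
There are Galerkin spaces $\cE_1\subseteq\cE_2\subseteq\dots$, with $\cE_n$ containing all Fourier modes $0<|k|\le n$, such that for every admissible $Q$,
\begin{equation}\label{5.3}
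\lim_{n\to\infty}\,\limsup_{\ve\to0}\ \IE^{n,\ve}[U-V]=0 .
\end{equation}
In particular, {\rm(\ref{0.3})} holds.
\end{theorem}

\begin{proof}
Fix $s$ and $\eta$, and take any $K\ge2$ with $s/K^2\le\eta$. Let $\pi$ be a limit point of the stationary distributions on $\cE$, for some $Q$ satisfying (\ref{0.2}). For large $R$ one has $\Theta\ge-r$ on $\{U\le L\}$. Hence, by (\ref{2.6}),
\[
\int(U-V)d\pi\le\eta+\int|\Theta|\,d\pi+\int_{U>L}U\,d\pi+L\,\pi(|\Theta|\le r)+L\,\pi(S)+L\,\pi(-S).
\]
The first integral on the right is at most $s/|m|^2+O(R^{-3})$, hence at most $\eta$. We choose $L$ by (\ref{1.3}), then $r$ by Lemma \ref{lem2.2}, then $M$ by Proposition \ref{prop5.1}, so that each remaining term is at most $\eta$. The proposition applies to $\pi$ by Lemma \ref{lem1.2}, and also to the image of $\pi$ under $\omega\mapsto-\omega$. Finally we choose $\delta$, and then $R$. None of these choices depends on $Q$ or $\pi$. Since moments converge by (\ref{1.3}), we obtain
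\[
\limsup_{\ve\to0}\IE[U-V]\le6\eta\qquad\mbox{for all $Q$ satisfying (\ref{0.2}).}
\]
Let $\cE_n$ be this space for $s=n+1$, $\eta=1/n$, and $K\ge n$ larger than all frequencies in $\cE_{n-1}$. As condition (\ref{0.2}) weakens when $s$ grows, (\ref{5.3}) follows. So does (\ref{0.3}), because $2\IE^{n,\ve}[U]\to B_0>0$ by (\ref{1.3}).
\end{proof}

By (\ref{5.3}), $\IE^{n,\ve_n}[U-V]\to0$ whenever $\ve_n$ tends to $0$ fast enough. We write $\IE^n$ for $\IE^{n,\ve_n}$ along any such sequence, and $\Pi_\lambda$ for the spectral projection of $\Lambda$ on $[1,\lambda]$.

\begin{corollary}\label{cor5.3}
For every admissible $Q$ and every $\lambda\ge1$, as $n\to\infty$,
\begin{equation}\label{5.4}
2\IE^n|\Pi_1\omega|^2\to B_0,\qquad2\IE^n\langle\omega,\Lambda(1-\Pi_\lambda)\omega\rangle\to B_1-B_0>0 .
\end{equation}
If in addition $\Pi_1Q\Pi_1=q\,\Pi_1$, then $U$ and $V$ converge in law to the Gamma distribution with shape $B_0/(2q)$ and scale $q$, and the variance of $U$ tends to $qB_0/2$.
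\end{corollary}

\begin{proof}
We have $|(1-\Pi_1)\omega|^2\le2(U-V)$, so (\ref{5.4}) follows from (\ref{1.3}). For $t>0$, the identity $\IE^n[\wt Le^{-tV}]=0$ reads
\[
\IE^n\Big[\big(2U-\tr(\Pi\Lambda^{-1}Q)+2t\langle Q\Lambda^{-1}\omega,\Lambda^{-1}\omega\rangle\big)e^{-tV}\Big]=0 .
\]
Both $U-V$ and $\langle Q\Lambda^{-1}\omega,\Lambda^{-1}\omega\rangle-qV$ tend to $0$ in $L^1$. So the Laplace transform $F$ of any limit law of $V$ solves $2(1+qt)F'=-B_0F$, that is, $F(t)=(1+qt)^{-B_0/(2q)}$. Moments converge by (\ref{1.3}).
\end{proof}

\begin{remark}\rm
Some non-degeneracy of the forcing is necessary. If $Q$ is supported in a single eigenspace, with eigenvalue $\lambda$, the Ornstein-Uhlenbeck process in this eigenspace solves (\ref{0.1}), and $V/U=1/\lambda$ for every $\ve$. In the proof, the lower bound on $Q$ at high frequency only serves to keep $|w|$ above a power of $1/R$. The cells receive a vanishing share of the energy and enstrophy inputs. \hfill$\square$
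\end{remark}

\section{The stirring threshold}

In this section we work in the setting of \cite{SW1}, \cite{SW2} and prove (\ref{0.4}). We only use Lemma \ref{lem1.1}, whose proof applies without change.

\medskip
The state space is $\IR^N$, $N=2n\ge8$. The matrices $\Lambda$ and $Q$ are diagonal, with $1=\lambda_1=\lambda_2<\lambda_3=\lambda_4<\dots<\lambda_{N-1}=\lambda_N$ and $Q_{2i-1}=Q_{2i}>0$. The drift $b$ is any quadratic, divergence free vector field conserving $U$ and $V$. The generator is (\ref{1.2}) with $\vartheta=\kappa_\ve/\ve$. The stirring fields $Z_i$ are the rotations of the planes $(\omega_{2i-1},\omega_{2i})$ and the fields
\[
\sum_{{\rm cyclic}\ (p,p',p'')}(\lambda_p^{-1}-\lambda_{p'}^{-1})\,\omega_p\,\omega_{p'}\,\partial_{p''},\qquad\lambda_p,\lambda_{p'},\lambda_{p''}\ \mbox{distinct}.
\]
We use the following facts from \cite{SW1}. Under an isotropic Gaussian measure, the conditional expectation of $\omega_\ell^2$ given $(U,V)$ is a continuous function $q_\ell(U,V)$ (Section 2). Replacing $\omega_\ell^2$ by $q_\ell$ in $\wt L[\psi(U,V)]$ defines an operator $\wt A$ on the open cone $\{0<v<u<\lambda_Nv\}$. Its martingale problem is locally well posed, and its solutions do not leave this cone (Theorem 3.2 and its proof). It has a unique stationary solution $\wt P$ (Proposition 4.2).

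\begin{theorem}\label{theo6.1}
If $\kappa_\ve/\ve\to\infty$, the law of the stationary process $(U_t,V_t)_{t\ge0}$ converges weakly to $\wt P$ as $\ve\to0$, for every $b$. If $\liminf\kappa_\ve/\ve<\infty$, this fails for $b=0$, whatever $Q$ is.
\end{theorem}

\begin{proof}
We first note that a locally integrable function annihilated by all $Z_i$ is a function of $(U,V)$. By rotation invariance it is a function of the $S_i=\omega_{2i-1}^2+\omega_{2i}^2$. In these variables, the other fields are multiples of constant vector fields, which span the common kernel of the linear forms $U$ and $V$. The level sets of $(U,V)$ in the open orthant are convex, whence the claim.

Assume that $\vartheta\to\infty$. The laws of $(U_t,V_t)_{t\ge0}$ are tight by (\ref{1.3}), since the drifts and bracket densities are bounded by a constant times $1+U$. By (\ref{1.4}) and the Sobolev inequality, $\rho_\ve$ is bounded in $L^{N/(N-2)}$. So any limit law is stationary and starts in the open cone. By the facts recalled above, it suffices to show that for $\psi$ smooth and compactly supported in this cone,
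\begin{equation}\label{6.1}
\IE\Big|\int_0^tF(\omega(t'))\,dt'\Big|\to0,\qquad F=\wt L[\psi(U,V)]-(\wt A\psi)(U,V).
\end{equation}
The function $F$ is bounded, compactly supported, and orthogonal for Lebesgue measure to all functions of $(U,V)$. By the first paragraph and the Hahn-Banach theorem, it is a limit in $L^{N/2}$ of functions $G=\sum_iZ_ih_i$ with $h_i\in C_c^\infty$. By H\"older's inequality, it suffices to prove (\ref{6.1}) for such a $G$. Below, $C$ does not depend on $\ve$.

Let $G_\ve=\rho_\ve^{-1}\sum_iZ_i(\rho_\ve h_i)$. By (\ref{1.4}), $\int|G-G_\ve|\rho_\ve\le C\vartheta^{-1/2}$. Let $f$ be the bounded smooth solution of $f-\mathcal Lf=G_\ve$, and set
\[
\mathsf D=\int\Big(\langle Q\nabla f,\nabla f\rangle+\vartheta\sum_i(Z_if)^2\Big)\rho_\ve .
\]
Ito's formula for $f^2$ and an integration by parts give
\[
2\int f^2\rho_\ve+\mathsf D=2\int fG_\ve\rho_\ve=-2\sum_i\int h_i(Z_if)\rho_\ve\le C(\mathsf D/\vartheta)^{1/2}.
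\]
Hence $\int f^2\rho_\ve+\mathsf D\le C/\vartheta$. Now $\int_0^tG_\ve\,dt'$ is the sum of $\int_0^tf\,dt'+f(\omega(0))-f(\omega(t))$ and a martingale with variance $t\mathsf D$. This proves (\ref{6.1}).

Finally, let $b=0$ and $\vartheta\to\vartheta_0<\infty$ along a subsequence. The processes in $\IR^N$ then converge in law to the stationary elliptic diffusion with generator $\wt L+\frac{\vartheta_0}2\sum_iZ_i^2$. If its image under $(U,V)$ had law $\wt P$, comparing brackets would show that $\sum_\ell Q_\ell\lambda_\ell^{-p}\omega_\ell^2$ is a function of $(U,V)$ almost everywhere, for $p=0,1,2$. But these are three independent linear forms in $(S_i)$, and they cannot all be functions of two linear forms.
\end{proof}

\begin{appendix}
\section{Appendix: Construction of the eigenfunctions}

In this appendix we prove Proposition \ref{prop2.1}. Each vertex of a cell is assigned a circle. Each edge is realized by two lattice points, one on each of its circles, and different edges are placed far from each other.

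\medskip
A {\it rational isometry} is an orthogonal $2\times2$ matrix with rational entries. There are infinitely many rational rotations, and the reflection fixing a non-zero lattice vector is rational. Let $\cG$ be the group of the eight symmetries of $\IZ^2$, and $J\in\cG$ the rotation by a right angle.

Fix $k$ with $1<|k|\le K$. There is a unit lattice vector $l'$ such that $k+l'$ lies on no axis and no diagonal. Indeed, by symmetry assume $k_1\ge k_2\ge0$, and take $l'=(1,0)$ if $k_2\ge1$, and $l'=(0,1)$ otherwise. Let $\Sigma$ be the reflection fixing $k+l'$, so that $\Sigma\notin\cG$ and $\Sigma k\ne k$. Let $\Sigma'$ be the reflection fixing $k$. Let $I,G_1,G_2,G_3$ represent $\cG/\{\pm I\}$, where $G_1$ is a reflection with $G_1l'=l$. Choose a rational rotation $\Xi$ such that $\Xi$, $\Sigma'\Xi$, $J\Xi$ lie outside $\cG\cup\cG\Sigma$. Set
\[
\zeta_0=\zeta_2=0,\quad\zeta_1=\Xi^{-1}k,\quad\zeta_3=k,\quad\zeta_4=\Sigma k,\quad\zeta_5=k+l'.
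\]
To each oriented edge $e=uv$ other than the loop we attach a label $q_e$ and a rational isometry $O_e$:
\[
\begin{array}{c|cccccc|ccccc}
e&01&21&23&24&35&45&11^*&22^*&33^*&44^*&55^*\\ \hline
q_e&k&k&k&k&l&l&m&m&m&m&m\\
O_e&\Xi&\Sigma'\Xi&I&\Sigma&G_1&G_1\Sigma&J\Xi&G_3\Sigma&G_2&G_2\Sigma&G_3
\end{array}
\]
We put $\zeta_{v^*}=\zeta_v+O_{vv^*}^{-1}m$, with $m$ to be fixed shortly. The eleven $O_e$ are distinct up to sign, and by inspection
\begin{equation}\label{A.1}
O_e\zeta_u\in\IZ^2,\qquad O_e(\zeta_v-\zeta_u)=q_e\qquad\mbox{for }e=uv.
\end{equation}

Choose a rational rotation $\varrho$ such that $\mathbf n=\varrho(1,0)$ has the following properties, for every $k$ and all $O,O'$ among the $O_e$ and $JO_e$ attached to $k$:
\begin{equation}\label{A.2}
\begin{array}{l}
O\mathbf n=\pm O'\mathbf n\ \mbox{only if}\ O=\pm O';\qquad\mathbf n\cdot(\zeta_3-\zeta_4)\ne0;\\
\mbox{$O\mathbf n$ is parallel neither to $k$ nor to an axis.}
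\end{array}
\end{equation}
This excludes finitely many $\varrho$. Exchanging the names of $3$ and $4$ (and of $3^*$ and $4^*$) if needed, we assume $\mathbf n\cdot(\zeta_3-\zeta_4)>0$. Let $j\ge3K$ be a common denominator of the entries of all $O_e\varrho$. This fixes $m=(0,2j)$.

Number the cells $g=1,2,\dots$, and for a multiple $R$ of $j$ set
\[
R_g=R+10jg,\qquad P_g=\varrho(R_g,j).
\]
The vertex $v$ of cell $g$ is assigned the circle of radius $|P_g+\zeta_v|$. We select the following lattice points on these circles.
\begin{itemize}
\item For $e=uv$, the two {\it ports} $O_e(P_g+\zeta_u)$ and $O_e(P_g+\zeta_v)$, which belong to $u$ and $v$. By (\ref{A.1}) they are lattice points with difference $q_e$.
\item For the loop, the two ports $(R_g,-j)$ and $(R_g,j)$. Both belong to $0$, and their difference is $m$.
\item For each $v^*$, a {\it spare point}, the image of its port under $J$.
\end{itemize}
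Let $\mathcal P$ be the list of all these points and their opposites. Each has the form $R\,\mathbf n'+O(1)$, with $\mathbf n'$ a rational unit vector. Three rational unit vectors cannot add up to zero, since $\sqrt3$ is irrational. So, for large $R$, no three points of $\mathcal P$ add up to zero. We claim that, for large $R$,
\begin{equation}\label{A.3}
\begin{array}{l}
\mbox{if two entries of $\mathcal P$ differ by $\pm m$ or by a vector of length at most $K$,}\\
\mbox{then up to a common sign they are the two ports of one edge.}
\end{array}
\end{equation}
For large $R$, the lengths of the points of cell $g$ are within $3j+1$ of $R_g$. So points of different cells are more than $2j$ apart. Within a cell, the two points must have the same direction $\mathbf n'$. By (\ref{A.2}), this proves the claim for two ports, and excludes two spare points. There remains a spare point of $v^*$ and a port of an edge $e'$ with $O_{e'}=\pm JO_{vv^*}$. Their difference is the sum of $\pm Jm$, a multiple of $m$, and a vector of length at most $2K+2$. Its first coordinate thus has modulus at least $2j-2K-2>K$. This proves (\ref{A.3}).

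\medskip
Let $\Phi^g_v=\sum_p\alpha_pe_p$, the sum running over the points that belong to $v$. Property (iii) follows from the last paragraph and (\ref{1.1}). For an edge $e=uv$ with ports $p$ and $p'=p+q_e$, and $f\in\cE_0$,
\[
i\int\{f,\Phi_u\}\bar\Phi_v=-i\,(q_e\times p)\,\alpha_p\bar\alpha_{p'}\,\wh f(q_e).
\]
For the loop one gets twice the real part of the same expression, and all entries not attached to an edge vanish. By (\ref{A.2}), $|q_e\times p|\ge c_2R$, with $c_2>0$ depending only on $K$. Take $c_0=c_2/1000$. Then (ii) holds once each product $\alpha_p\bar\alpha_{p'}$ takes a prescribed value, of modulus at most $1/100$.

These values are compatible with $\|\Phi_v\|=1$. On the edges with label $k$ or $l$, take $|\alpha_p|=|\alpha_{p'}|\le1/10$. At $v=1,\dots,5$, give the remaining norm to the port of the edge $vv^*$. This determines the small coefficient of the port of $v^*$, and the spare point takes the remaining norm of $\Phi_{v^*}$. At $0$, the two loop coefficients can be given their prescribed product together with the remaining norm.

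The Fourier supports of the $\Phi^g_v$ and $\bar\Phi^g_v$ are disjoint, so these functions are orthonormal. Finally, as $R\to\infty$,
\[
d^g_v=\Omega^3\big(|P_g+\zeta_v|^{-2}-|P_g|^{-2}\big)\longrightarrow-2c_0^3\;\mathbf n\cdot\zeta_v .
\]
This gives (i), and completes the proof of Proposition \ref{prop2.1}. \hfill$\square$
\end{appendix}

\end{document}
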